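\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sss}{\mathsf s}
\newcommand{\ttt}{\mathsf t}
\newcommand{\ccc}{\mathsf c}
\newcommand{\mmm}{\mathsf m}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\eps}{\llbracket\epsilon\rrbracket}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
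\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Integration and quantization of 1-shifted coisotropics by a direct method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ait Mohamed and Mayrand proved that infinitesimal $1$-shifted coisotropics integrate to morphisms of Lie groupoids, and they constructed a Morita invariant Poisson bracket on invariant functions. Assuming that both Dirac structures have kernels of constant rank, they also obtained a flat $P_\infty$-structure and a curved $A_\infty$-quantization, unique up to isomorphism. We give short proofs of these four results and remove the assumption on the kernels. Integration follows from a linear differential equation along the source fibres. The other results come from a Poisson structure on the dual of the Lie algebroid of the coisotropic, obtained in one step as a gauge-transformed pullback. Any two such models are joined by a path, and a single Moser argument compares them.
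\end{abstract}

\maketitle

\section{Introduction}

The conormal Lie algebroid of a coisotropic submanifold can be both integrated and quantized. Cattaneo \cite{Cat} integrated it to a Lagrangian in a symplectic groupoid. Cattaneo and Felder \cite{CF} put a $P_\infty$-structure on its cochain complex, found in the symplectic case by Oh and Park \cite{OP}, and deformed it to a curved $A_\infty$-algebra. Cattaneo and Zambon \cite{CZ} carried this theory over to pre-Poisson submanifolds.

These are instances of the $1$-shifted coisotropics of Mayrand \cite{May}, who proposed the following infinitesimal notion and conjectured that it integrates.

\begin{definition}
Let $(N,L_N,\psi)$ and $(M,L_M,\phi)$ be twisted Dirac manifolds. A smooth map $\ccc\colon N\to M$ is an \defn{infinitesimal $1$-shifted coisotropic} if $\ccc^*\phi=\psi$ and
\[
B:=\{((u,\alpha),(v,\beta))\in L_N\oplus\ccc^*L_M:\ \ccc_*u=v,\ \alpha=\ccc^*\beta\}
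\]
has constant rank.
\end{definition}

The bundle $B$ is then a Lie algebroid over $N$. Ait Mohamed and Mayrand \cite{AM} proved the conjecture and extended the Cattaneo--Felder theory to \emph{regular} data, those for which $L_M\cap TM$ and $L_N\cap TN$ have constant rank. They embed $M$ and $N$ in twisted Poisson manifolds, untwist the product near the graph of $\ccc$, and cut down to a Poisson transversal. Each stage introduces choices and needs its own comparison result. We reprove their four main theorems without these stages and without regularity, starting with integration.

\begin{introtheorem}\label{A}
Let $\ccc$ be an infinitesimal $1$-shifted coisotropic. Let $(\G,\omega)\tto(M,\phi)$ be a quasi-symplectic groupoid integrating $L_M$, and let $\C\tto N$ be a source-connected Lie groupoid integrating $B$. Suppose that the projection $B\to L_M$ integrates to a morphism $\ccc\colon\C\to\G$, as it does when $\C$ is source-simply-connected. Then $L_N$ is a $1$-shifted coisotropic structure on this morphism.
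\end{introtheorem}

The content is an equality of two Dirac structures on $\C$. They agree at the units and share enough sections to propagate the agreement along the source fibres. No local integration of $L_N$ is needed. Flows of sections are a familiar tool in Dirac geometry; see \cite{BLM,FM}.

For the remaining theorems we construct a \emph{Poisson model}: a Poisson structure near the zero section of $B^*$ for which $N$ is coisotropic with conormal Lie algebroid $B$. It is a pullback of a Dirac structure on $M\times N$, transformed by a $2$-form. This combines in one formula the coisotropic embedding of Gotay \cite{Got} and Cattaneo--Zambon \cite[Theorem 8.1]{CZ} and the Poisson transversal of \cite[Theorem 3.3]{CZ}. The Jacobi identity in the next theorem then becomes that of ordinary coisotropic reduction.

\begin{introtheorem}\label{B}
Let $L_N$ be a $1$-shifted coisotropic structure on $\ccc\colon\C\to\G$. For each $g\in C^\infty(N)^\C$ there are smooth sections $v_g$ of $TN$ and $\beta_g$ of $\ccc^*T^*M$ with
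\begin{equation}\label{pair}
(v_g,dg+\ccc^*\beta_g)\in L_N,\qquad(\ccc_*v_g,\beta_g)\in L_M.
\end{equation}
The formula $\{f,g\}=df(v_g)$ does not depend on these sections and makes $C^\infty(N)^\C$ a Poisson algebra. A coisotropic Morita equivalence induces an isomorphism of these Poisson algebras.
\end{introtheorem}

Let $\fa:=\Gamma(\wedge^\bullet B^*)$, with Chevalley--Eilenberg differential $d_B$ and cohomology $H^\bullet(B)$.

\begin{introtheorem}\label{C}
For every infinitesimal $1$-shifted coisotropic, a Poisson model with a tubular neighbourhood defines a flat $P_\infty$-structure $(\ell_k)$ on $\fa$ with $\ell_1=d_B$. Its $L_\infty$-isomorphism class does not depend on these choices. If the datum comes from a $1$-shifted coisotropic $\C\to\G$ with $\C$ source-connected, then $H^0(B)=C^\infty(N)^\C$ and $\ell_2$ induces the bracket of Theorem \ref{B}.
\end{introtheorem}

\begin{introtheorem}\label{D}
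For every infinitesimal $1$-shifted coisotropic, $\fa\eps$ carries a curved $A_\infty$-structure $(\mu_k)_{k\ge0}$ by multidifferential operators such that
\begin{equation}\label{limit}
\begin{gathered}
\mu_2(a,b)=a\wedge b+O(\epsilon),\qquad\mu_k=O(\epsilon)\ \ (k\ne2),\qquad\mu_0=O(\epsilon^2),\\
\mu_k\circ\Alt_k=(-1)^{(k-1)(k-2)/2}\,\epsilon\,\ell_k+O(\epsilon^2),
\end{gathered}
\end{equation}
where $\Alt_k$ is unnormalized graded antisymmetrization. In particular, $\mu_1=\epsilon d_B+O(\epsilon^2)$ and the graded commutator of $\mu_2$ is $\epsilon\ell_2+O(\epsilon^2)$. The isomorphism class does not depend on the Poisson model, the tubular neighbourhood, the normal-bundle connection, or the globalization data on $N$.

If $H^2(B)=0$, a change of base point makes the structure flat. If $H^1(B)=0$ as well, the degree-zero cohomology of the flat structure is isomorphic to $H^0(B)\eps$, and its product is a star product for the bracket induced by $\ell_2$.
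\end{introtheorem}

The models of \cite{AM}, for all choices made there, are Poisson models in our sense (Remark \ref{compare}). Theorems \ref{C} and \ref{D} therefore contain the independence statements of that paper. They also apply to new cases, such as quasi-Hamiltonian $SU(2)$-spaces (Example \ref{su2}).

Uniqueness rests on the fact that the data defining a model can be interpolated. Moser's method then supplies the comparison, as it does for special models in \cite{CZ,AM}; see also \cite{Geu} for the uniqueness of coisotropic embeddings of Dirac manifolds. We integrate the resulting infinitesimal equivalence by the method of Cattaneo and Sch\"atz \cite{CS}. For the globalization data, we use a one-parameter version of an argument of Bursztyn, Dolgushev and Waldmann \cite[Appendix C]{BDW}, which was developed further in \cite{KS}.

As in \cite{AM}, the relative formality theorem of \cite{CF} is taken as known. We recall the published results that we need at the start of the relevant sections. None of the results of \cite{AM} is assumed.

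\subsection*{Organization of the paper}
Theorem \ref{A} is proved in \S\ref{sec:int}. Poisson models are introduced in \S\ref{sec:poisson} and used there to prove Theorem \ref{B}. In \S\ref{sec:hom} we compare models and deduce Theorem \ref{C}, and \S\ref{sec:quant} contains the proof of Theorem \ref{D}.

\section{Integration of 1-shifted coisotropics}\label{sec:int}

This section rewrites the infinitesimal data in terms of one Dirac structure and a submanifold, and then proves Theorem \ref{A}.

\subsection{Preliminaries on Dirac structures and quasi-symplectic groupoids}

For a closed $3$-form $\eta$ on a manifold $P$, we equip $TP\oplus T^*P$ with
\[
\langle(u,\alpha),(v,\beta)\rangle=\alpha(v)+\beta(u),\qquad
\llbracket(u,\alpha),(v,\beta)\rrbracket=([u,v],\mathcal L_u\beta-i_vd\alpha+i_vi_u\eta).
\]
An \defn{$\eta$-twisted Dirac structure} is a Lagrangian subbundle closed under this bracket. The graphs of a $2$-form $\Omega$ and of a bivector $\pi$ are written $\Gamma_\Omega=\{(v,i_v\Omega)\}$ and $\Gamma_\pi=\{(\pi^\sharp\alpha,\alpha)\}$, where $\pi^\sharp\alpha=\pi(\alpha,\cdot)$.

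For families of Lagrangian subspaces, smooth or not, the operations
\begin{align*}
q^*L&=\{(w,q^*\beta):(q_*w,\beta)\in L\},\\
L\pm L'&=\{(v,\alpha\pm\alpha'):(v,\alpha)\in L,\ (v,\alpha')\in L'\}
\end{align*}
again give Lagrangian families. By these formulas, pullback is functorial and commutes with sums and differences. We put $-L=\{(v,-\alpha):(v,\alpha)\in L\}$.

A map $q\colon X\to P$ is \defn{transverse} to an $\eta$-twisted Dirac structure $D$ if $(0,\beta)\in D$ and $q^*\beta=0$ imply $\beta=0$. In that case, for any $\Omega\in\Omega^2(X)$, the family $q^*D+\Gamma_\Omega$ is a $(q^*\eta-d\Omega)$-twisted Dirac structure. Moreover, the map
\begin{equation}\label{pull}
q^!D:=TX\times_{TP}D\longrightarrow q^*D+\Gamma_\Omega,\qquad(w,(q_*w,\beta))\longmapsto(w,q^*\beta+i_w\Omega)
\end{equation}
is an isomorphism from the pullback Lie algebroid \cite{SW,BLM,Mei}.

Let $(\G,\omega)\tto(M,\phi)$ be a quasi-symplectic groupoid, with source $\sss$, target $\ttt$ and unit $\mathsf1$. For $a\in A_\G=\ker\sss_*|_M$, put $\sigma(a)=\mathsf1^*i_a\omega$, and let $a^R$ denote right translation. The anchor $\rho$ and $\sigma$ identify $A_\G$ with the induced Dirac structure $L_M$, and
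\begin{equation}\label{qs}
d\omega=\sss^*\phi-\ttt^*\phi,\qquad\mathsf1^*\omega=0,\qquad i_{a^R}\omega=\ttt^*\sigma(a),\qquad\ttt^*L_M=\sss^*L_M+\Gamma_\omega;
\end{equation}
see \cite{BCWZ} and \cite[\S3]{May}. Following \cite{AM}, a \defn{$1$-shifted coisotropic structure} on a morphism $\ccc\colon(\C\tto N)\to\G$ is a $\ccc^*\phi$-twisted Dirac structure $L_N$ such that
\begin{equation}\label{compat}
\ttt^*L_N=\sss^*L_N+\Gamma_{\ccc^*\omega}
\end{equation}
and such that the following map is a fibrewise bijection:
\begin{equation}\label{nondeg}
A_\C\longrightarrow B,\qquad a\longmapsto\bigl((\rho a,\ccc^*\sigma(\ccc_*a)),(\rho\,\ccc_*a,\sigma(\ccc_*a))\bigr).
\end{equation}

\begin{lemma}\label{flow}
Let $L$ and $L'$ be $\eta$-twisted Dirac structures with a common section $e=(w,\zeta)$. If they agree at one point of an integral curve of $w$, they agree along the whole curve.
\end{lemma}

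\begin{proof}
Take local frames $(e_i)$ of $L$ and $(e_j')$ of $L'$. The two structures agree exactly where all $m_{ij}=\langle e_i,e_j'\rangle$ vanish. Since $\llbracket e,\cdot\rrbracket$ preserves sections of both, the identity
\[
w(m_{ij})=\langle\llbracket e,e_i\rrbracket,e_j'\rangle+\langle e_i,\llbracket e,e_j'\rrbracket\rangle
\]
is a homogeneous linear differential equation for $(m_{ij})$. The set of times at which $L=L'$ is therefore open and closed.
\end{proof}

\subsection{Infinitesimal 1-shifted coisotropics}\label{sec:graph}

Fix an infinitesimal $1$-shifted coisotropic $\ccc$. As in \cite[\S2.3]{AM}, we pass to its graph. Set
\[
P=M\times N,\qquad D=L_M\times(-L_N),\qquad\eta=\pr_M^*\phi-\pr_N^*\psi,
\]
and regard $N$ as a submanifold of $P$ through $x\mapsto(\ccc(x),x)$. Then $D$ is $\eta$-twisted, and $\eta$ pulls back to zero on $N$. The pullback of $D$ to $N$ is the possibly discontinuous family
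\[
\Lambda:=\ccc^*L_M-L_N.
\]
The map $((u,\alpha),(v,\beta))\mapsto((v,u),(\beta,-\alpha))$ gives an identification
\[
B=D|_N\cap F,\qquad F:=TN\oplus TN^\circ\subset(TP\oplus T^*P)|_N.
\]

By the rank assumption, $B$ is a smooth subbundle. Suppose that two sections $(w_i,\zeta_i)$ of $D$ take values in $F$ along $N$. Then $[w_1,w_2]$ is tangent to $N$, and each of $\mathcal L_{w_1}\zeta_2$, $i_{w_2}d\zeta_1$ and $i_{w_2}i_{w_1}\eta$ pulls back to zero on $N$. Hence $B$ is a Lie subalgebroid of $D\cong L_M\times L_N$. In particular, its projections to $L_M$ and $L_N$ are Lie algebroid morphisms.

\subsection{The integration theorem}

\begin{proof}[Proof of Theorem \ref{A}]
The map \eqref{nondeg} is the identity of $B$, so only \eqref{compat} needs proof. By \eqref{qs}, both
\[
L:=\ttt^*L_N\qquad\text{and}\qquad L':=\sss^*L_N+\Gamma_{\ccc^*\omega}
\]
are $\ttt^*\psi$-twisted Dirac structures on $\C$. Let $b=((u,\alpha),(v,\beta))$ be a section of $B$. The morphism $\ccc$ commutes with right translation, so \eqref{qs} gives
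\[
\ttt_*b^R=u,\qquad\sss_*b^R=0,\qquad i_{b^R}\ccc^*\omega=\ttt^*\ccc^*\beta=\ttt^*\alpha.
\]
Thus $e_b:=(b^R,\ttt^*\alpha)$ is a section of both $L$ and $L'$.

At a unit we have $T\C=\mathsf1_*TN\oplus B$. So $L$ is spanned there by the $e_b$ and the elements $(\mathsf1_*w,\ttt^*\zeta)$ with $(w,\zeta)\in L_N$. The latter belong to $L'$ because
\[
\ttt^*\zeta-\sss^*\zeta=i_{\mathsf1_*w}\ccc^*\omega.
\]
Indeed, both sides vanish on $\mathsf1_*TN$. On $b$ they take the values $\zeta(u)$ and $-\alpha(w)$, which agree since $L_N$ is isotropic. Hence $L=L'$ at the units.

The fields $b^R$ span the tangent spaces of the source fibres, which are connected. Every arrow is therefore reached from a unit by finitely many of their integral curves. Lemma \ref{flow} gives $L=L'$ everywhere.
\end{proof}

\section{Poisson models and the algebra of invariant functions}\label{sec:poisson}

We now realize $B$ as the conormal Lie algebroid of a coisotropic submanifold and derive Theorem \ref{B}. The notation is that of \S\ref{sec:graph}, and ambient manifolds may always be shrunk around $N$.

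\subsection{Poisson models}

Consider a manifold $X$ containing $N$ as a closed submanifold, a map $q\colon X\to P$ that is the identity on $N$, and a $2$-form $\Omega$ on $X$ that satisfies $d\Omega=q^*\eta$ and pulls back to zero on $N$. Let $\nu$ be the normal bundle of $N$ in $X$, and define
\[
\kappa\colon B\longrightarrow\nu^*,\qquad\kappa(u,\beta)=q^*\beta+i_u\Omega,
\]
where $(u,\beta)\in B\subset TN\oplus TN^\circ$.

\begin{definition}
The triple $(X,q,\Omega)$ is a \defn{Poisson model} if $\kappa$ is an isomorphism. It is \defn{normalized} if $X$ is a neighbourhood of the zero section in $B^*$ and $\kappa=\id$.
\end{definition}

A Poisson model together with a tubular neighbourhood of $N$ in $X$ gives a normalized one, through $\kappa^*\colon\nu\cong B^*$.

\begin{proposition}\label{model}
The triple $(X,q,\Omega)$ is a Poisson model if and only if, near $N$, the map $q$ is transverse to $D$ and
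\[
q^*D+\Gamma_\Omega=\Gamma_\pi
\]
for a Poisson structure $\pi$ making $N$ coisotropic. In that case $\kappa$ is an isomorphism from $B$ to the conormal Lie algebroid.
\end{proposition}

\begin{proof}
At a point of $N$, take $w\in TX$ and $e=(q_*w,\beta)\in D$, and put $\zeta=q^*\beta+i_w\Omega$. If $w\in TN$, then $\zeta$ and $\beta$ agree on $TN$. Consequently,
\begin{equation}\label{obs}
w\in TN\ \text{ and }\ \zeta\in\nu^*\quad\Longrightarrow\quad e\in B\ \text{ and }\ \zeta=\kappa(e).
\end{equation}

Assume that $\kappa$ is bijective and that $\zeta\in\nu^*$. For $b=(u,\beta')\in B$, the equation $\zeta(u)=0$ reads $\beta(u)=\Omega(u,w)$. Since $D$ is isotropic,
\[
0=\langle b,e\rangle=\beta'(q_*w)+\Omega(u,w)=\kappa(b)(w).
\]
Surjectivity of $\kappa$ gives $w\in TN$. If moreover $\zeta=0$, then \eqref{obs} and injectivity give $e=0$, and so $w=0$. We have shown that the bundle map
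\[
(w,(v,\beta))\longmapsto(q_*w-v,\ q^*\beta+i_w\Omega),\qquad w\in TX,\quad(v,\beta)\in D,
\]
is injective along $N$, and hence near $N$. This means that $q$ is transverse to $D$ and that the untwisted Dirac structure $q^*D+\Gamma_\Omega$ meets $TX$ trivially. It is therefore the graph of a Poisson structure $\pi$. We also saw that $\zeta\in\nu^*$ forces $w\in TN$, so $N$ is coisotropic. The Lie algebroid isomorphism \eqref{pull} restricts to $\kappa$ on the subalgebroid $B\subset q^!D$.

Conversely, if $q$ is transverse and $q^*D+\Gamma_\Omega=\Gamma_\pi$, then \eqref{pull} identifies $q^!D$ with $T^*X$. So $\kappa$ is injective. If $N$ is coisotropic, \eqref{obs} shows that $\kappa$ is onto.
\end{proof}

We use the relative Poincar\'e lemma in the following form: a closed form that pulls back to zero on $N$ has, near $N$, a primitive vanishing at all points of $N$. Fix such a primitive $\lambda$ of $\eta$.

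\begin{proposition}\label{exist}
A normalized Poisson model exists.
\end{proposition}

\begin{proof}
Choose a tubular neighbourhood $E\colon TP|_N/TN\to P$. Choose also a splitting $\xi\mapsto(\xi',\xi'')$ of the restriction map
\[
F^*=T^*N\oplus(TP|_N/TN)\longrightarrow B^*.
\]
With $p\colon B^*\to N$ the projection, define a $1$-form on $B^*$ by $\vartheta_\xi=p^*\xi'$, and set
\[
q(\xi)=E(\xi''),\qquad\Omega=q^*\lambda-d\vartheta.
\]
Then $d\Omega=q^*\eta$, and $\Omega$ pulls back to zero on $N$. At the zero section, $\Omega(u,\xi)=\xi'(u)$ for $u\in TN$ and a vertical vector $\xi\in B^*$. So for $b=(u,\beta)\in B$ we get $\kappa(b)(\xi)=\beta(\xi'')+\xi'(u)=\xi(b)$.
\end{proof}

\begin{remark}\label{compare}
For regular data, the construction of \cite[\S\S4.6--4.7]{AM} begins with a submersion $\widehat p\colon S_M\times S_N\to P$ and a Poisson structure of the form $\widehat p^{\,*}D+\Gamma_{\Omega'}$. Here $d\Omega'=\widehat p^{\,*}\eta$, and $\Omega'$ pulls back to zero on $N$. One then restricts to a Poisson transversal $\Sigma$ containing $N$ coisotropically. By Proposition \ref{model}, $(\Sigma,\widehat p|_\Sigma,\Omega'|_\Sigma)$ is a Poisson model, and the formula used there to identify $B$ with the conormal bundle is $\kappa$. Thus the structures of \cite{AM} are among those considered below.
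\end{remark}

\subsection{The bracket}

Let $L$ be any Lagrangian family, and let $f,g$ be functions for which there are, at each point, vectors with $(w_f,df),(w_g,dg)\in L$. By isotropy,
\[
\{f,g\}_L:=dg(w_f)=-df(w_g)
\]
does not depend on these vectors. Lifting them along a submersion $\tau$ gives
\begin{equation}\label{sub}
\{\tau^*f,\tau^*g\}_{\tau^*L}=\tau^*\{f,g\}_L.
\end{equation}

\begin{proposition}\label{bracket}
Each $g\in H^0(B)$ admits a smooth pair \eqref{pair}. For $f,g\in H^0(B)$, any such pair, any Poisson model and any extensions $\tilde f,\tilde g$ to $X$, we have
\[
df(v_g)=\{f,g\}_\Lambda=\pi(d\tilde f,d\tilde g)|_N.
\]
This is a Poisson bracket on $H^0(B)$.
\end{proposition}

\begin{proof}
For $g\in C^\infty(N)$, put $w_g=\pi^\sharp d\tilde g|_N$. Since $\kappa(b)(w_g)=-dg(\rho b)$ for $b\in B$, this vector field is tangent to $N$ exactly when $g\in H^0(B)$. Hence $H^0(B)$ is the quotient by $\mathcal I$ of the Poisson normalizer of the vanishing ideal $\mathcal I$ of $N$. As $N$ is coisotropic, this quotient is a Poisson algebra with bracket $\pi(d\tilde f,d\tilde g)|_N$.

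Let $g\in H^0(B)$. Applying the inverse of \eqref{pull} to $(w_g,d\tilde g)$ along $N$ gives smooth sections $(\ccc_*w_g,\beta)$ of $L_M$ and $(w_g,\alpha)$ of $L_N$ with $\ccc^*\beta-\alpha=dg$. So $(w_g,dg)\in\Lambda$, which proves the second equality, and $(-w_g,-\beta)$ satisfies \eqref{pair}. Any solution of \eqref{pair} has $(-v_g,dg)\in\Lambda$, which proves the first equality.
\end{proof}

\subsection{Morita invariance}

A \defn{Morita morphism} is a Lie groupoid morphism that is a surjective submersion on objects and identifies its domain with the pullback groupoid. Pullback along it is an isomorphism on invariant functions.

A \defn{coisotropic Morita equivalence} between $\ccc_1\colon\C_1\to\G_1$ and $\ccc_2\colon\C_2\to\G_2$ involves the following data \cite[\S7]{May}: Morita morphisms $\tau_i\colon\mathcal K\to\C_i$ and $\varphi_i\colon\mathcal H\to\G_i$, a morphism $h\colon\mathcal K\to\mathcal H$, natural transformations $\theta_i\colon\ccc_i\tau_i\Rightarrow\varphi_ih$, and a $2$-form $\gamma$ on the objects of $\mathcal H$. Of its axioms we need only
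\begin{gather}
\varphi_1^*\omega_1-\varphi_2^*\omega_2=\ttt^*\gamma-\sss^*\gamma,\label{mor1}\\
\tau_2^*L_{N_2}=\tau_1^*L_{N_1}+\Gamma_\delta,\qquad\delta=\theta_1^*\omega_1-h^*\gamma-\theta_2^*\omega_2.\label{mor2}
\end{gather}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{nondeg}, $C^\infty(N)^\C\subset H^0(B)$, with equality if $\C$ is source-connected. Pull back the last identity of \eqref{qs} by $\ccc$ and subtract \eqref{compat}. This gives $\ttt^*\Lambda=\sss^*\Lambda$. By \eqref{sub}, $C^\infty(N)^\C$ is closed under $\{\cdot,\cdot\}_\Lambda$, and Proposition \ref{bracket} yields everything except Morita invariance.

Given an equivalence, $\mathcal H$ is the pullback of each $\G_i$, so $A_{\mathcal H}=\varphi_i^!L_{M_i}$ and
\[
\varphi_i^*L_{M_i}=\{(\rho a,\mathsf1^*i_a\varphi_i^*\omega_i):a\in A_{\mathcal H}\}.
\]
By \eqref{mor1}, the covectors for $i=1,2$ differ by $i_{\rho a}\gamma$. Hence $\varphi_1^*L_{M_1}=\varphi_2^*L_{M_2}+\Gamma_\gamma$. Next, pulling back the last identity of \eqref{qs} by $\theta_i$ gives
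\[
h^*\varphi_i^*L_{M_i}=\tau_i^*\ccc_i^*L_{M_i}+\Gamma_{\theta_i^*\omega_i}.
\]
Together these give $\tau_2^*\ccc_2^*L_{M_2}=\tau_1^*\ccc_1^*L_{M_1}+\Gamma_\delta$. Subtracting \eqref{mor2}, we obtain $\tau_2^*\Lambda_2=\tau_1^*\Lambda_1$. By \eqref{sub}, the algebra isomorphism $(\tau_2^*)^{-1}\tau_1^*$ between invariant functions preserves brackets.
\end{proof}

\section{Homotopy Poisson structures}\label{sec:hom}

A normalized model gives a $P_\infty$-structure by derived brackets. After recalling this, we show that any two models are infinitesimally equivalent along a path and deduce Theorem \ref{C}.

\subsection{Preliminaries on derived brackets}\label{sec:derived}

Let $\fg$ be the graded Lie algebra of multivector fields on the formal neighbourhood of the zero section of $B^*$, with bivectors in degree $1$. The signs are such that $[\pi,\cdot]$ is the differential of the cotangent Lie algebroid and $[[\pi,f],g]=-\pi(df,dg)$.

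View $V:=\fa[1]$ inside $\fg$ as the fibrewise constant vertical multivectors. Let $\pr\colon\fg\to V$ be restriction to $N$ followed by projection along $TN$. For $W\in\fg$ and $k\ge0$, set
\[
W_k(a_1,\dots,a_k)=\pr[\cdots[W,a_1],\dots,a_k].
\]
The map $W\mapsto(W_k)$ identifies $\fg$ with the graded Lie algebra of coderivations of the symmetric coalgebra of $V$ whose components are multiderivations of $\fa$; see \cite{Vor} and \cite[Theorem 4.1, Proposition 4.4]{CF}.

A \defn{$P_\infty$-structure} on $\fa$ is an $L_\infty$-structure by multiderivations, that is, an element of $\fg$ of degree $1$ with vanishing self-bracket. It is \defn{flat} if its component of arity zero vanishes. For a Poisson bivector $\pi$, we write the skew-symmetric brackets in the convention of \cite{AM}:
\begin{equation}\label{ell}
\ell_k\circ s^{\otimes k}=(-1)^{(k-1)(k-2)/2}\,s\circ\pi_k.
\end{equation}
Here $s\colon V\to\fa$ is the identity map, of degree $1$, and the Koszul rule applies.

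\subsection{Comparison of Poisson models}

Superscripts will denote dependence on $t\in I=[0,1]$, and subscripts will denote arity.

\begin{proposition}\label{moser}
Let $\pi^0$ and $\pi^1$ come from normalized Poisson models. Near $N$, they are joined by a smooth path of Poisson structures $\pi^t$ for which there is a smooth family of vector fields $Z^t$ with
\[
\dot\pi^t=[\pi^t,Z^t],\qquad Z^t_0=0,\qquad Z^t_1=0.
\]
\end{proposition}

\begin{proof}
We first join the two models $(X,q^i,\Omega^i)$. By the relative Poincar\'e lemma, $\Omega^i=(q^i)^*\lambda+d\vartheta^i$ with $\vartheta^i$ vanishing at the points of $N$. Fix a Riemannian metric on $P$. For $x$ near $N$, let $t\mapsto q^t(x)$ be the short geodesic from $q^0(x)$ to $q^1(x)$. On $X\times I$, define
\[
q(x,t)=q^t(x),\qquad\vartheta=(1-t)\vartheta^0+t\vartheta^1,\qquad\Omega=q^*\lambda+d\vartheta.
\]
At points of $N$, the derivative of $q^t$ and the restriction of $\Omega$ to the slice $X\times\{t\}$ are affine in $t$. Thus $\kappa^t=\id$, and each slice is a normalized model. By Proposition \ref{model} and compactness of $I$, after shrinking $X$ we obtain Poisson structures $\pi^t$ on $X$. Since each $q^t$ is transverse to $D$, so is $q$, and $L=q^*D+\Gamma_\Omega$ is an untwisted Dirac structure on $X\times I$. It pulls back to $\Gamma_{\pi^t}$ on the slices.

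Consider the bundle map
\[
q^!D\cong L\longrightarrow T^*X\oplus\R,\qquad(w+a\,\partial_t,\ \zeta+a'dt)\longmapsto(\zeta,a).
\]
The elements with $a=0$ form $(q^t)^!D$, on which $\zeta$ is the isomorphism $(q^t)^!D\cong T^*X$. So the map is injective, and it is bijective by comparing ranks. Hence $L$ has a unique section of the form $e=(\partial_t+Z^t,a'dt)$, and isotropy forces $a'=0$. The operator $\llbracket e,\cdot\rrbracket$ is then the Lie derivative along $\partial_t+Z^t$. The local flow of this vector field therefore preserves $L$. It also maps slices to slices, so $\dot\pi^t+[Z^t,\pi^t]=0$.

At points of $N\times I$ we have $q_*\partial_t=0$ and $i_{\partial_t}\Omega=\vartheta^1-\vartheta^0=0$. So $q^!D$ contains the product Lie algebroid $B\times TI$ over $N\times I$, and \eqref{pull} restricts on it to
\[
(b,a\,\partial_t)\longmapsto(\rho b+a\,\partial_t,\ \kappa^t(b)).
\]
Taking $(b,a)=(0,1)$ shows that $Z^t$ vanishes on $N$. In particular $Z^t_0=0$, and $Z^t_1$ vanishes on functions.

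Finally, let $b\in\Gamma(B)$, and let $\hat b$ be the corresponding linear function on $B^*$. In $B\times TI$, the sections $\partial_t$ and $b$ commute. Hence the Lie derivative along $\partial_t+Z^t$ of a $1$-form extending $\kappa^t(b)=b$ vanishes at the points of $N\times I$. The extension is irrelevant, as the vector field is tangent to $N\times I$. Choosing $d\hat b$ gives $d(Z^t\hat b)=0$ along $N$. For $\xi\in\Gamma(B^*)$, it follows that $Z^t_1(\xi)(b)=-\xi(Z^t\hat b)|_N=0$. The derivation $Z^t_1$ thus vanishes on generators of $\fa$, and so is zero.
\end{proof}

\subsection{Construction and independence}

The following lemma serves for both $L_\infty$- and $A_\infty$-structures. Its proof combines the flow equation of \cite{CS} with a weight count like that of \cite[\S5.3]{AM}.

\begin{lemma}\label{transport}
Let $Q^t$ and $Y^t$ be smooth families of coderivations, of degrees $1$ and $0$, of the $\epsilon$-adically completed symmetric or tensor coalgebra of $V\eps$. Suppose that their components are multidifferential and that
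\[
\dot Q^t=[Q^t,Y^t],\qquad Y^t_0\equiv0,\quad Y^t_1\equiv0\pmod\epsilon.
\]
Then $Q^1\Phi=\Phi Q^0$ for a coalgebra morphism $\Phi$ with multidifferential components such that $\Phi_0\equiv0$ and $\Phi_1\equiv\id$ modulo $\epsilon$. If $Y^t$ does not involve $\epsilon$, neither does $\Phi$.
\end{lemma}

\begin{proof}
Give the coefficient of $\epsilon^a$ in a component of arity $k$ the weight $k-1+2a$. Weights add under substitution of operations, they are at least $-1$, and only finitely many pairs $(k,a)$ have a given weight. By hypothesis, $Y^t$ has only weights $\ge1$.

We solve $\dot\Phi^t=-Y^t\Phi^t$, $\Phi^0=\id$, for a coalgebra morphism whose components differ from those of the identity only in weights $\ge1$. In each weight, the components of the right-hand side are finite sums of composites of $Y^t$ with parts of $\Phi^t$ of lower weight. So $\Phi^t$ is found recursively by integration in $t$, and its components have the stated form.

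The difference $R^t=Q^t\Phi^t-\Phi^tQ^0$ is a coderivation along $\Phi^t$, so it is determined by its components. It satisfies $\dot R^t=-Y^tR^t$ and $R^0=0$. Induction on the weight gives $R^t=0$, and we take $\Phi=\Phi^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\pi$ come from a normalized model, which exists by Proposition \ref{exist}, and define $\ell_k$ by \eqref{ell}. This $P_\infty$-structure is flat because $N$ is coisotropic. By Proposition \ref{model}, $\pr$ is restriction of cochains from the cotangent Lie algebroid to its subalgebroid $B$, so $\ell_1=d_B$. On functions, $\ell_2(f,g)=\pi(dp^*f,dp^*g)|_N$. Proposition \ref{bracket} identifies this with $\{f,g\}_\Lambda$ on $H^0(B)$, and $H^0(B)=C^\infty(N)^\C$ in the source-connected case.

For two normalized models, apply Lemma \ref{transport} with $Q^t=\pi^t$ and $Y^t=Z^t$ from Proposition \ref{moser}. The result is an $L_\infty$-isomorphism whose linear part is the identity.
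\end{proof}

\section{Quantization of 1-shifted coisotropics}\label{sec:quant}

We quantize by applying the relative formality theorem to a normalized model. Since Theorem \ref{D} includes independence of the globalization data, we begin by recalling how these data enter.

\subsection{Preliminaries on the relative formality theorem}

Let $\D$ be the graded Lie algebra of coderivations of the tensor coalgebra of $V$ with multidifferential components, in all arities $k\ge0$. Its differential is $[\mmm,\cdot]$, where $\mmm$ encodes the product of $\fa$. A Maurer--Cartan element $\varpi\in\epsilon\D\eps$ defines a \defn{curved $A_\infty$-structure} by
\[
\mu_k\circ s^{\otimes k}=s\circ(\mmm+\varpi)_k.
\]
An \defn{isomorphism} is a coalgebra morphism $\Phi$ that intertwines the coderivations, with $\Phi_0\equiv0\pmod\epsilon$ and $\Phi_1$ bijective. For an $L_\infty$-morphism $\U$, we write $\U_*(x)=\sum_{n\ge1}\U_n(x,\dots,x)/n!$.

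Let $J\to N$ be the bundle of infinite jets of elements of $\fa$, with its canonical flat connection. Its fibres are isomorphic to $A=\R\llbracket u^1,\dots,u^m\rrbracket\otimes\wedge^\bullet\R^r$, where $m=\dim N$ and $r=\operatorname{rank}B$. Their maximal ideals satisfy $\mathfrak m/\mathfrak m^2=T^*N\oplus B^*$. A \defn{formal coordinate system} is an isomorphism of bundles of graded algebras
\[
\chi\colon\widehat S(T^*N)\otimes\wedge^\bullet B^*\longrightarrow J
\]
inducing the identity on $\mathfrak m/\mathfrak m^2$. It amounts to a graded splitting of $\mathfrak m\to\mathfrak m/\mathfrak m^2$, so these systems form an affine space.

A connection on $B^*$ and the globalization data on $N$ (a torsion-free connection and a formal exponential map) determine such a system. Namely, $\chi^{-1}$ sends the jet at $x$ of $a\in\fa$ to the value at $x$ of its Fedosov lift. The Fedosov differential is the canonical connection of $J$ written in the coordinates $\chi$.

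Let $\fg_J$ and $\D_J$ be the differential graded Lie algebras of forms on $N$ with values in fibrewise multiderivations and fibrewise multidifferential operators of $J$. Their differentials are the flat connection, plus the Hochschild differential in the second case. They do not depend on $\chi$. Like $\fg$ and $\D$, they are completed with respect to arity. All maps below preserve the internal degree of operators, and so extend to these completions.

We use three facts from \cite[Theorems 4.6--4.8 and Appendix A.9]{CF}, which adapts the constructions of \cite{Kon,Dol} to graded algebras. The globalization procedure is also laid out in \cite[\S\S2.1--2.2]{BDW}.

\begin{enumerate}
\item[(F1)] Jet prolongation gives quasi-isomorphisms of differential graded Lie algebras $j\colon\fg\to\fg_J$ and $j\colon\D\to\D_J$.

\item[(F2)] There is a $GL_m\times GL_r$-equivariant $L_\infty$-morphism $\U^{\mathrm{loc}}$ from multiderivations of $A$ to multidifferential operators on $A$. Its first component is the Hochschild--Kostant--Rosenberg map. Its higher components vanish if all arguments are vector fields, or if one argument is a linear vector field.
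\end{enumerate}

Together with local frames of $T^*N$ and $B^*$, a system $\chi$ trivializes $J$. The connection becomes $d+\Xi$, where $\Xi$ is a $1$-form with values in vector fields of $A$. For a Maurer--Cartan element $x\in\epsilon\fg_J\eps$, put
\begin{equation}\label{twist}
\mathcal V^\chi(x)=\U^{\mathrm{loc}}_*(\Xi+x)-\Xi.
\end{equation}
By (F2), $\U_*^{\mathrm{loc}}(\Xi)=\Xi$, so this is a Maurer--Cartan element of $\epsilon\D_J\eps$. It does not depend on the frames, because changing them alters $\Xi$ only by conjugation and a linear vector field.

\begin{enumerate}
\item[(F3)] The global formality morphism $\U^\chi\colon\fg\rightsquigarrow\D$ has multidifferential components, and $\U_1^\chi(W)$ has components $W_k/k!$. It is obtained from the twist of $\U^{\mathrm{loc}}$ by $\Xi$ through a homotopy that moves its values into $j(\D)$. In particular, for each Maurer--Cartan element $x\in\epsilon\fg\eps$, the elements $j\,\U^\chi_*(x)$ and $\mathcal V^\chi(jx)$ are gauge equivalent.
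\end{enumerate}

We also use the Goldman--Millson theorem \cite{DR}: a quasi-isomorphism $\mathfrak h\to\mathfrak h'$ of differential graded Lie algebras induces a bijection between gauge classes of Maurer--Cartan elements of $\epsilon\mathfrak h\eps$ and $\epsilon\mathfrak h'\eps$.

\subsection{The curved \texorpdfstring{$A_\infty$}{A-infinity}-structure}

For a normalized model $\pi$ and a formal coordinate system $\chi$, let $\mu^{\pi,\chi}$ be the curved $A_\infty$-structure defined by $\varpi=\U^\chi_*(\epsilon\pi)$. The pair $(\pi,\chi)$ accounts for all the choices listed in Theorem \ref{D}.

\begin{proposition}\label{semi}
The structure $\mu^{\pi,\chi}$ satisfies \eqref{limit}.
\end{proposition}

\begin{proof}
By (F3), $\varpi_k=\epsilon\,\pi_k/k!+O(\epsilon^2)$. Since $\pi_0=0$, this gives the first line of \eqref{limit}. Graded symmetrization kills $\mmm$, because $\fa$ is graded commutative, and it sends $\pi_k/k!$ to $\pi_k$. Under $s^{\otimes k}$, symmetrization becomes $\Alt_k$. The second line now follows from \eqref{ell}.
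\end{proof}

The passage to a star product is that of \cite[Corollary 3.3]{CF}, whose short proof we recall. A \defn{change of base point} by $a\in\epsilon\fa^1\eps$ is conjugation by the coalgebra automorphism with components $(a,\id,0,\dots)$.

\begin{corollary}\label{star}
If $H^2(B)=0$, a change of base point makes $\mu^{\pi,\chi}$ flat. If also $H^1(B)=0$, the resulting degree-zero cohomology is $H^0(B)\eps$, with a star product for the bracket induced by $\ell_2$.
\end{corollary}

\begin{proof}
By \eqref{limit} and graded commutativity, a change of base point alters $\mu_1$ and $\mu_2$ only by $O(\epsilon^2)$. Suppose that $\mu_0=\epsilon^nR+O(\epsilon^{n+1})$ with $n\ge2$. The relation $\mu_1(\mu_0)=0$ gives $d_BR=0$, so $R=d_Bb$ for some $b\in\fa^1$. Since $b\wedge b=0$, changing the base point by $-\epsilon^{n-1}b$ makes the curvature $O(\epsilon^{n+1})$. These changes converge $\epsilon$-adically to one that gives a flat structure.

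Now $\epsilon^{-1}\mu_1$ is a differential deforming $d_B$. The successive obstructions to extending an element of $H^0(B)$ to a cocycle lie in $H^1(B)$. If this group vanishes, a linear choice of extensions gives an isomorphism from $H^0(B)\eps$ onto the degree-zero cocycles. The $A_\infty$-relations show that $\mu_2$ preserves these cocycles and is associative on them, as $\fa^{-1}=0$. It reduces to the pointwise product modulo $\epsilon$, and its commutator is $\epsilon\ell_2+O(\epsilon^2)$.
\end{proof}

\subsection{Independence of the choices}

\begin{theorem}\label{indep}
Up to isomorphism, $\mu^{\pi,\chi}$ depends on neither $\pi$ nor $\chi$.
\end{theorem}

\begin{proof}
First fix $\chi$ and write $\U=\U^\chi$. Join two normalized models by $(\pi^t,Z^t)$ as in Proposition \ref{moser}, and put $Q^t=\mmm+\U_*(\epsilon\pi^t)$. The derivative of $\U_*$ at $\epsilon\pi^t$ is
\[
T^t(W)=\sum_{n\ge0}\frac{\epsilon^n}{n!}\,\U_{n+1}(\pi^t,\dots,\pi^t,W).
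\]
This is the linear part of $\U$ twisted by $\epsilon\pi^t$, so it intertwines $[\epsilon\pi^t,\cdot]$ with $[Q^t,\cdot]$. Therefore
\[
\dot Q^t=T^t([\epsilon\pi^t,Z^t])=[Q^t,Y^t],\qquad Y^t:=T^t(Z^t).
\]
Modulo $\epsilon$, the components of $Y^t$ are $Z^t_k/k!$, which vanish for $k=0,1$. Lemma \ref{transport} gives $\mu^{\pi^0,\chi}\cong\mu^{\pi^1,\chi}$.

Now fix $\pi$, and join two formal coordinate systems by the affine path $\chi^t$. Pull $J$ and its flat connection back to $N\times I$. The family $\chi^t$ and local frames on $N$ trivialize this bundle. The connection again reads $d+\Xi$, where $\Xi$ is now a $1$-form on $N\times I$ with values in vector fields of $A$. Formula \eqref{twist} and its independence of frames use only (F2), so they apply over this base.

Evaluating \eqref{twist} on the pullback of $j(\epsilon\pi)$ gives a Maurer--Cartan element $\alpha^t+dt\,\beta^t$, with $\alpha^t,\beta^t\in\epsilon\D_J\eps$. The formula commutes with restriction to slices, so $\alpha^t=\mathcal V^{\chi^t}(j(\epsilon\pi))$. The $dt$-component of the Maurer--Cartan equation is
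\[
\dot\alpha^t=d_J\beta^t+[\alpha^t,\beta^t],
\]
where $d_J$ is the differential of $\D_J$. Since $\beta^t$ is divisible by $\epsilon$, this infinitesimal gauge transformation integrates order by order. Thus $\alpha^0$ and $\alpha^1$ are gauge equivalent.

Put $\varpi^i=\U^{\chi^i}_*(\epsilon\pi)$. By (F3), $j\varpi^0$ and $j\varpi^1$ are gauge equivalent. By (F1) and the Goldman--Millson theorem, so are $\varpi^0$ and $\varpi^1$. This means that
\[
\mmm+\varpi^1=e^{-\ad Y}(\mmm+\varpi^0)
\]
for some $Y\in\epsilon\D\eps$ of degree $0$. Lemma \ref{transport}, applied to $Q^t=e^{-t\ad Y}(\mmm+\varpi^0)$, gives $\mu^{\pi,\chi^0}\cong\mu^{\pi,\chi^1}$.
\end{proof}

Proposition \ref{semi}, Corollary \ref{star} and Theorem \ref{indep} prove Theorem \ref{D}. We end with a case that is not regular.

\begin{example}\label{su2}
Let $M=SU(2)$ with its Cartan--Dirac structure. At $g\in M$, the kernel $L_M\cap TM$ is isomorphic to $\ker(1+\operatorname{Ad}_g)$. It has rank two on the trace-zero conjugacy class and vanishes elsewhere, so no datum with this target is regular. The moment map of a quasi-Hamiltonian $SU(2)$-space $N$ is nevertheless an infinitesimal $1$-shifted coisotropic, with $B=\mathfrak{su}(2)\ltimes N$. Averaging gives $H^k(B)\cong H^k(\mathfrak{su}(2))\otimes C^\infty(N)^{SU(2)}$, which is zero for $k=1,2$. Theorem \ref{D} therefore yields a star product on $C^\infty(N)^{SU(2)}$.
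\end{example}

\end{document}
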